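\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Continuity of Hecke matings]{Continuity of Hecke matings: Shabat slices and modular Multibrot sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
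A parabolic rational map of degree $d$ with a completely invariant, simply connected basin can be mated with a Hecke group to produce an algebraic correspondence. We study how the correspondence depends on the map. We prove that on every slice indexed by a rooted dessin d'enfants, mating is a homeomorphism between connectedness loci. For star-trees this confirms the conjecture that the natural bijection between the modular and the parabolic Multibrot sets is a homeomorphism. We then show that on the full connectedness locus, mating is discontinuous in every degree $d\geq3$. The obstruction is a parabolic fixed point index, which we continue analytically to the star slice and compute there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preamble}
Bullett and Penrose \cite{BP} found algebraic correspondences that act like a quadratic polynomial on one part of the sphere and like the modular group on the other. They conjectured that these are parametrized by a copy of the Mandelbrot set. The proof came in two stages. Bullett and Lomonaco \cite{BL} showed that the modular Mandelbrot set is homeomorphic to the parabolic Mandelbrot set, and Petersen and Roesch \cite{PR} showed that the latter is homeomorphic to the Mandelbrot set.

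In degree $d$, Bullett, Lomonaco, Lyubich and Mukherjee \cite{BLLM} mated the Hecke group $\cH_{d+1}$ with every parabolic rational map having a completely invariant, simply connected basin. For bicritical maps, mating gives a bijection between two planar sets, the \emph{parabolic} and the \emph{modular Multibrot sets}. The survey \cite{LM} reports this bijection, together with the conjecture that it is a homeomorphism.

In this paper we prove the conjecture and extend it to all Shabat slices. We also show that the analogous statement for the whole parameter space is false for every $d\geq3$.

\subsection{Two families of conformal dynamical systems}\label{families}

\subsubsection{Parabolic rational maps}
For a polynomial $f(z)=z+a_2z^2+\dots+a_dz^d$ of degree $d\geq 2$, put $R_f=f/(1+f)$. This map fixes $0$ with multiplier $1$, and sends $\infty$ to $1$ with local degree $d$. Let $\cB_d$ be the set of maps $R=R_f$ for which $\infty$ lies in an immediate parabolic basin $\cA(R)$ of $0$ that contains no other critical point. This is a normal form for the moduli space considered in \cite{BLLM}.

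\subsubsection{Correspondences}
Let $J(x)=x/(x-1)$ be the involution fixing $0$ and $2$. A polynomial $Q(x)=x^2+b_3x^3+\dots+b_{d+1}x^{d+1}$ of degree $d+1$ defines the correspondence
\begin{equation}\label{corr}
x\longmapsto J(x'),\qquad\text{where}\quad \frac{Q(x)-Q(x')}{x-x'}=0 .
\end{equation}
For each $R\in\cB_d$ there is exactly one $Q=\chi(R)$ for which \eqref{corr} is a mating of $R$ with $\cH_{d+1}$ (see \S~\ref{mating_subsec}). We call $\chi$ the \emph{mating map}, and set $\cM_d=\chi(\cB_d)$.

\subsection{Shabat slices}
Let $\cT$ be a bicolored plane tree with $d$ edges, rooted at a black leaf. There is a unique polynomial $f_\cT(z)=z+\cdots$ with finite critical values in $\{0,1\}$ such that $f_\cT^{-1}([0,1])$ is a copy of $\cT$ with its root at $0$ \cite[Chapter~2]{LZ}. Let $\cT^{\rm aug}$ be $\cT$ with one more edge attached at the root, and let $Q_\cT(x)=x^2+\cdots$ be a Shabat polynomial of $\cT^{\rm aug}$ with the old root at $0$. Define
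\begin{align*}
\cP(\cT)&=\{\lambda\in\C^*:\ R_f\in\cB_d\ \text{ for } f(z)=f_\cT(\lambda z)/\lambda\},\\
\cM(\cT)&=\{\nu\in\C^*:\ Q_\cT(\nu x)/\nu^2\in\cM_d\}.
\end{align*}
We regard these as subsets of $\cB_d$ and $\cM_d$. Varying $\nu$ is the same as keeping $Q_\cT$ and varying the involution, whose fixed points become $0$ and $2\nu$. If $\cT$ is the star with a white center, then $\cP(\cT)$ and $\cM(\cT)$ are the parabolic and modular Multibrot sets. We call this the \emph{star slice}.

\subsection{Main results}
The first theorem concerns the slices.

\begin{thmx}\label{thmA}
For every rooted dessin $\cT$, the mating map is a homeomorphism from $\cP(\cT)$ onto $\cM(\cT)$, and it is conformal on the interior. In particular, in every degree the natural bijection between the parabolic and the modular Multibrot sets is a homeomorphism.
\end{thmx}
\noindent(See Theorem~\ref{slice_thm}.)

For $d=2$ the star slice is all of $\cB_2$, and we recover the homeomorphism of \cite{BL}. The second theorem shows that this is the only degree in which the whole mating map is continuous.

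\begin{thmx}\label{thmB}
The mating map $\chi:\cB_d\to\cM_d$ is a bijection between compact sets. For every $d\geq3$, neither $\chi$ nor $\chi^{-1}$ is continuous.
\end{thmx}
\noindent(See Theorem~\ref{disc_thm}.) We do not decide whether $\cB_d$ and $\cM_d$ are homeomorphic by some other map.

\subsection{Earlier work and comments on the proofs}

\subsubsection{One free critical value}
We take the organizing idea from Lyubich, Mazor and Mukherjee \cite{LMM2}. Once a rooted dessin is fixed, all active critical points share one critical value, and the dessin can be read from the rays that land at the preimages of the cusp. Their slices consist of antiholomorphic correspondences and are real surfaces. Ours are complex curves, so every boundary parameter is quasiconformally rigid. The continuity argument of Douady and Hubbard \cite{DH} then applies, provided that the hybrid conjugacies have uniformly bounded dilatation, even where the parabolic point degenerates. To ensure this we perform all the surgeries with a single map of the disk. Such a device is used for antiholomorphic matings in \cite{LMM1}.

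\subsubsection{Fixed point indices}
Discontinuity of straightening goes back to \cite{DH}, and Inou \cite{In} proved it for polynomial renormalization in great generality. In antiholomorphic dynamics it has been detected by comparing fixed point indices \cite{IM,LLMM}, and we follow that strategy. If $\chi$ were continuous, it would preserve the index of certain parabolic points that attract two critical orbits. We merge the two critical points along a holomorphic disk, which carries the identity to the star slice. There both indices are explicit algebraic numbers. We separate them $2$-adically for even $d$, and by a real inequality for odd $d$.

\section{Background and prior results}

\subsection{Parabolic rational maps}
Let
$$B(z)=\frac{(d+1)z^d+(d-1)}{(d-1)z^d+(d+1)} .$$
It has a triple fixed point at $1$. For $R\in\cB_d$ the basin $\cA(R)$ is completely invariant, and there is a unique conformal map $\varphi_R:\D\to\cA(R)$ conjugating $B$ to $R$. Moreover, $\cB_d$ is compact. For these facts see \cite[\S 2]{BLLM}. We have $\varphi_R(0)=\infty$ and $\varphi_R(B(0))=1$, and $\varphi_R$ has non-tangential limit $0$ at $1$. The filled Julia set is $K(R)=\Ch\setminus\cA(R)$. The critical points in $K(R)$ are called \emph{free}.

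\begin{lemma}\label{riemann_lem}
If $R_k\to R$ in $\cB_d$, then $\varphi_{R_k}\to\varphi_R$ locally uniformly, and uniformly on each Stolz angle at $1$.
\end{lemma}
\begin{proof}
The maps $\varphi_{R_k}$ are univalent, omit $0$, and take two prescribed values. Hence they form a normal family with univalent limits. A limit $\varphi$ conjugates $B$ to $R$, so its image is a domain in the Fatou set containing $\infty$. Thus $\varphi_R^{-1}\circ\varphi$ is a self-map of $\D$ fixing $0$ and $B(0)$, and is the identity.

In a Stolz angle, the hyperbolic distance from $z$ to $B(z)$ tends to zero as $z\to1$. So the $\varphi_{R_k}$-image of a short tip of the angle consists of points that $R_k$ moves very little, uniformly in $k$. For large $k$ this image lies in a small neighborhood of the finite set of fixed points of $R$. It is connected and accumulates at $0$, so it lies near $0$.
\end{proof}

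Let $\mu$ be an $R$-invariant Beltrami coefficient supported on $K(R)$, and let $g^\mu$ be the solution of the Beltrami equation fixing $0,1,\infty$. Then $R^\mu=g^\mu\circ R\circ(g^\mu)^{-1}$ lies in $\cB_d$, and $\varphi_{R^\mu}=g^\mu\circ\varphi_R$.

\subsection{The Hecke group and the Farey map}
Let $\omega=e^{2\pi i/(d+1)}$, and let $\Pi\subset\D$ be the open ideal polygon with vertices $\omega^j$. The group $\cH_{d+1}$ is generated by $\rho(z)=\omega z$ and the half-turn $\sigma$ about the midpoint of the side joining $1$ to $\omega$. Let $\Delta$ be the closed half-plane bounded by this side and disjoint from $\Pi$. Put $\varpi(z)=z^{d+1}$ and $T=\varpi(\Pi)$. The \emph{Farey map} \cite{BLLM} is
$$E=\varpi\circ\sigma\circ(\varpi|_\Delta)^{-1}:\ \overline\D\setminus T\to\overline\D .$$
It commutes with complex conjugation. It restricts to an involution of $\partial T$, and to a degree $d$ covering of the circle fixing $1$.

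\subsection{Dessins and rays}\label{dessin_subsec}
Let $P$ be a polynomial with finite critical values in $\{0,v\}$, where $v\neq0$, and let $\ell$ be an arc from $\infty$ to $0$ avoiding $v$. The lifts of $\ell$ are cyclically ordered at $\infty$. Grouping them by their landing points gives a non-crossing partition. The dessin of $P$ is dual to this partition: black vertices correspond to blocks, and white vertices to complementary regions. So the partition, with a marked block, is equivalent to the rooted dessin (cf. \cite[\S 8]{LMM2}).

\subsection{Fixed point index}
The index of an isolated fixed point $z_0$ of $F$ is the conformal invariant
$$\iota(F,z_0)=\frac1{2\pi i}\oint\frac{dz}{z-F(z)} .$$
At a simple fixed point of multiplier $\lambda$ it equals $1/(1-\lambda)$, and the point is attracting exactly when $\re\iota>1/2$. See \cite[\S 12]{Mi}. At a \emph{double} fixed point, that is, one of multiplicity two, we have
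\begin{equation}\label{index_eq}
3(1-\iota)=-\frac{2\{F,z_0\}}{F''(z_0)^2},
\end{equation}
where $\{F,z\}$ is the Schwarzian derivative.

\section{A uniform construction of the matings}

\subsection{A conjugacy between the external maps}

\begin{lemma}\label{psi_lem}
There are a quasiconformal homeomorphism $\psi$ of $\D$ and an open set $N\subset\D$, with $N_1:=B^{-1}(N)\subset N$, such that:
\begin{enumerate}
\item $\psi$ commutes with complex conjugation, and fixes $0$ and the boundary point $1$;
\item $W=\D\setminus N$ approaches the circle only at $1$, non-tangentially, and $T\subset\psi(W)$;
\item $\psi(N_1)=E^{-1}(\psi(N))$, and $\psi\circ B=E\circ\psi$ on $N_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_B$ map $\D\setminus[B(0),1)$ conformally onto the upper half-plane, and let $u_E$ map $\D\setminus\overline T$ onto the first quadrant. Normalize both so that $\partial\D\setminus\{1\}$ goes to the positive axis, and complex conjugation becomes $u\mapsto1/\bar u$. In these coordinates the $d$ inverse branches of $B$ extend by reflection to univalent, non-surjective self-maps of $\C\setminus(-\infty,0]$. Those of $E$ extend to non-surjective M\"obius self-maps of the right half-plane. By the Schwarz lemma, all the branches send the sector $\{0<\arg u<\vartheta\}$ into itself, and send its upper side strictly inside. Fix a small $\vartheta$, and let $N,N'\subset\D$ correspond to this sector under $u_B,u_E$.

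Set $\psi=u_E^{-1}\circ u_B$ on $\partial N\cap\D$. Near $1$ we have $|u_B|^{\pm1}\asymp|z-1|^{-2}$ and $|u_E|^{\pm1}\asymp|z-1|^{-1}$, and both $W$ and $\D\setminus N'$ have a corner of positive angle at $1$. After the radial stretch $z-1\mapsto(z-1)|z-1|$, the boundary correspondence is bi-Lipschitz. So $\psi$ extends quasiconformally to $W$, and we may take $\psi(0)=0$.

Define $\psi$ on $\partial N_1\cap\D$ by equivariance. In the coordinate $u_B$, the region $N\setminus\overline{N_1}$ is a Jordan domain with $d-1$ corners, and with cusps at $0$ and $\infty$. Near each corner, extend $\psi$ by lifting $\psi|_W$. At the cusp $u=\infty$, the relevant inverse branches of $B$ and $E$ are
$$\beta(u)=u+c+O(|u|^{-1/2})\quad\text{and}\quad u\mapsto u+c',\qquad c,c'>0 .$$
For $\arg u=\vartheta$, $|u|$ large and $0\le s\le1$, the formula $u+s(\beta(u)-u)\mapsto u+sc'$ gives a bi-Lipschitz extension. The other cusp is symmetric to this one. On the remaining compact part we interpolate smoothly.

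Finally, pull $\psi$ back by the inverse branches, which does not change its dilatation. Every $B$-orbit in $\D$ leaves $N$, and every $E$-orbit in $\D$ leaves $N'$. So we obtain a quasiconformal homeomorphism of $\D$. All choices can be made symmetric.
\end{proof}

\subsection{Matings}\label{mating_subsec}

\begin{definition}
A \emph{Hecke structure} for a polynomial $Q$ of degree $d+1$ is a pair of conformal embeddings $\Phi,\phi:\D\to\Ch$ with
$$\Phi(0)=\infty,\qquad 0\notin\Phi(\D),\qquad \Phi\circ\sigma=J\circ\Phi,\qquad Q\circ\Phi=\phi\circ\varpi .$$
We call $Q$ a \emph{mating} of $R\in\cB_d$ with $\cH_{d+1}$ if it has a Hecke structure and there is a quasiconformal map $h$ of $\Ch$ with the following properties: $h(0)=0$; $h(\cA(R))=\phi(\D)$; $\bar\partial h=0$ a.e. on $K(R)$; and the boundary extension of $\phi^{-1}\circ h\circ\varphi_R$ fixes $1$ and conjugates $B$ to $E$.
\end{definition}

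On $\Phi(\D)$ the branches of \eqref{corr} are then conjugate to $\sigma\rho,\dots,\sigma\rho^d$. The matings constructed in \cite{BLLM} by means of the Farey map satisfy this definition, with $h$ the hybrid conjugacy. Conversely, the construction below produces a hybrid conjugacy.

\begin{lemma}\label{structure_lem}
\begin{enumerate}
\item Two polynomials having Hecke structures with the same $\phi$ are equal.
\item A polynomial has at most one Hecke structure.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The parametrization $(Q,Q\circ J)$ is birational onto its image. Indeed, $\infty$ is the only pole of $Q$, and $Q\circ J$ is locally injective there because $J(\infty)=\Phi(\sigma(0))$. The image is the irreducible curve containing $(\phi\varpi,\phi\varpi\sigma)(\D)$. So if two structures share $\phi$, then $\Phi_2\circ\Phi_1^{-1}$ is M\"obius. It fixes $\infty$ and $1$. It also fixes $2$, which is the image under both $\Phi_i$ of the fixed point of $\sigma$. Hence it is the identity.

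(2) The class of $\infty$ under the equivalence relation generated by $J$ and the fibers of $Q$ is $\Phi(\cH_{d+1}\cdot0)$. Its derived set lies in $\partial\Phi(\D)$. It also contains the radial limits of $\Phi$ at conical limit points of the group, and these are dense in $\partial\Phi(\D)$. Thus $Q$ determines $\partial\Phi(\D)$, and so it determines $\Phi(\D)$. For two structures, $\Phi_2^{-1}\circ\Phi_1$ is then a rotation commuting with $\sigma$, hence the identity.
\end{proof}

For $R\in\cB_d$, let $\mu_R$ be the Beltrami coefficient of $\psi\circ\varphi_R^{-1}$ on $\cA(R)$, extended by zero. Let $h_R$ be the solution fixing $0,1,\infty$. \emph{Its dilatation does not depend on $R$.} The map
$$\phi_R=h_R\circ\varphi_R\circ\psi^{-1}$$
is conformal. The open set $\cN_R=\Ch\setminus\overline{\varphi_R(\D\setminus N_1)}$ contains $K(R)\setminus R^{-1}(0)$, and $\mu_R$ is $R$-invariant on it.

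\begin{proposition}\label{mating_prop}
Each $R\in\cB_d$ has a unique mating $\chi(R)$ of the form $x^2+\cdots$. The map $\chi$ is injective, and $\chi(R)\in\cM(\cT)$ if and only if $R\in\cP(\cT)$.
\end{proposition}
\begin{proof}
Write $h=h_R$ and $\phi=\phi_R$.
\smallskip

\noindent\textbf{Step I: The map $S_R$.}
The set $V=\Ch\setminus\overline{\phi(T)}$ is a Jordan domain with $0\in\partial V$. Define $S=S_R$ on $\overline V$ by
$$S=h\circ R\circ h^{-1}\ \text{ on } h(\cN_R\cup K(R)),\qquad S=\phi\circ E\circ\phi^{-1}\ \text{ on }\phi(\D\setminus T).$$
The two formulas agree on the overlap, and $S$ is holomorphic on $V$ off the finite set $h(R^{-1}(0))$. If $w$ tends to this set from outside $h(\cN_R\cup K(R))$, then $E(\phi^{-1}(w))$ tends to $1$ within $\psi(W)$, so $S(w)\to0$. Thus $S$ is continuous on $\overline V$ and holomorphic on $V$.
\smallskip

\noindent\textbf{Step II: Welding.}
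On $\partial V$ the map $S$ is an orientation-reversing involution fixing $0$. Glue two copies of $\overline V$ by this involution to obtain a sphere $\Sigma$. Let $\tilde J$ exchange the copies. Let $Q_R:\Sigma\to\Ch$ be the identity on the first copy and $S$ on the second. Define $\Phi_R:\D\to\Sigma$ as $\phi\circ\varpi$ from $\Delta\cap\D$ into the first copy, and extend it by $\Phi_R\circ\sigma=\tilde J\circ\Phi_R$. Then $Q_R\circ\Phi_R=\phi\circ\varpi$.

The two copies of $V$ and the chart $\Phi_R$ make $\Sigma\setminus\{0\}$ a Riemann surface on which $Q_R$ and $\tilde J$ are holomorphic. Its end is a puncture, since the nonconstant function $Q_R$ tends to zero there. Identify $\Sigma$ with $\Ch$ so that this puncture is $0$, $\Phi_R(0)=\infty$ and $\tilde J(\infty)=1$. Then $\tilde J=J$, and $Q_R$ is a polynomial of degree $d+1$ with Hecke structure $(\Phi_R,\phi)$.
\smallskip

\noindent\textbf{Step III: The dessin.}
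The $R$-lifts of the arc $\varphi_R([B(0),1))$ are the $\varphi_R$-images of the radii ending on $B^{-1}(1)$. Exactly one of them lands at $0$. The $Q_R$-lifts of $\phi([0,1))$ are the $\Phi_R$-images of the radii ending at the points $\omega^j$. Those ending at $1$ and $\omega$ land at $0$. The others land in the second copy of $V$, at the non-tangential limits of $\phi$ at $E^{-1}(1)\setminus\{1\}$, in the same cyclic order. These limits are the $h$-images of the landing points of the other $R$-lifts.

So the landing partition of $Q_R$ is that of $R$ with the lift at the root doubled. In particular $Q_R$ has local degree two at $0$, and we let $\chi(R)$ be its multiple of the form $x^2+\cdots$. The finite nonzero critical values of $Q_R$ are the $h$-images of the nonzero free critical values of $R$. Doubling the root lift adds an edge to the dual tree, so the last assertion follows from \S~\ref{dessin_subsec}.
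\smallskip

\noindent\textbf{Step IV: Uniqueness and injectivity.}
Let $Q'$ be a mating of $R$, with data $\phi',h'$. The iterated $B$-preimages of $1$ are dense in the circle, so $\phi'^{-1}\circ h'\circ\varphi_R$ and $\psi$ have the same boundary values. They are therefore a bounded hyperbolic distance apart. Replace $h'$ on $\cA(R)$ by $\phi'\circ\psi\circ\varphi_R^{-1}$. The result is a homeomorphism, and by the gluing lemma \cite[Chapter~I, Lemma~2]{DH} it is quasiconformal with coefficient $\mu_R$. Hence $\phi'=c\phi_R$ for a constant $c$, and $Q'=cQ_R$ by Lemma~\ref{structure_lem}(1).

If $\chi(R)=\chi(R')$, then $\phi_R=c\phi_{R'}$ by Lemma~\ref{structure_lem}(2). The map $h_{R'}^{-1}\circ(c^{-1}h_R)$ equals $\varphi_{R'}\circ\varphi_R^{-1}$ on $\cA(R)$, and is conformal a.e. on $K(R)$. So it is a M\"obius conjugacy fixing $0,1,\infty$, and $R=R'$.
\end{proof}

The construction commutes with complex conjugation, so real maps have real matings.

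\subsection{Dependence on parameters}

\begin{proposition}\label{limit_prop}
Let $R_k\to R$ in $\cB_d$. After passing to a subsequence, there is an $R$-invariant Beltrami coefficient $\mu$ supported on $K(R)$ such that
$$h_{R_k}\to h_{R^\mu}\circ g^\mu\qquad\text{and}\qquad\chi(R_k)\to\chi(R^\mu).$$
Every point of $K(R)\setminus R^{-1}(0)$ has a neighborhood contained in $\cN_{R_k}$ for all large $k$.
\end{proposition}
\begin{proof}
The last claim follows from Lemma~\ref{riemann_lem}, since $\varphi_{R_k}(\D\setminus N_1)=R_k^{-1}(\varphi_{R_k}(W))$.

Pass to a subsequence along which $h_{R_k}\to h$. Then $\phi_{R_k}\to\phi:=h\circ\varphi_R\circ\psi^{-1}$, which is conformal. So the coefficient of $h$ on $\cA(R)$ is $\mu_R$. Near $h(K(R)\setminus R^{-1}(0))$, the map $h\circ R\circ h^{-1}$ is a limit of the holomorphic maps $S_{R_k}$. So the coefficient $\mu$ of $h$ on $K(R)$ is $R$-invariant. Comparing coefficients gives $h=h_{R^\mu}\circ g^\mu$, and hence $\phi=\phi_{R^\mu}$.

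The maps $\Phi_{R_k}$ omit $0$ and take two prescribed values, so we may assume that they converge to a univalent map $\Phi$. The polynomials $Q_{R_k}=\phi_{R_k}\circ\varpi\circ\Phi_{R_k}^{-1}$ then converge on an open set, and hence coefficientwise. Their limit has the Hecke structure $(\Phi,\phi)$. It equals $Q_{R^\mu}$ by Lemma~\ref{structure_lem}(1).
\end{proof}

\begin{proposition}\label{hol_prop}
Let $R_t\in\cB_d$ be parametrized by a disk with base point $t_0$. Suppose that a holomorphic motion $g_t$ of $\Ch$ satisfies $g_t\circ\varphi_{R_{t_0}}=\varphi_{R_t}$. Then $R_t$, $Q_{R_t}$ and $\chi(R_t)$ depend holomorphically on $t$.
\end{proposition}
\begin{proof}
The map $\varphi_{R_t}(z)$ is holomorphic in $(t,z)$, so $R_t=\varphi_{R_t}\circ B\circ\varphi_{R_t}^{-1}$ is holomorphic in $t$. The motion fixes $0,1,\infty$. The coefficient of $h_{R_t}\circ g_t$ is $\mu_{R_{t_0}}$ on $\cA(R_{t_0})$, and is that of $g_t$ elsewhere. Hence $k_t=h_{R_t}\circ g_t\circ h_{R_{t_0}}^{-1}$ is a holomorphic motion, and $\phi_{R_t}=k_t\circ\phi_{R_{t_0}}$ is holomorphic in $t$.

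Since $k_t$ respects the gluing in Step II, its two copies define a quasiconformal map between the welded spheres. This map fixes $0,1,\infty$, has a coefficient holomorphic in $t$, and carries $\Phi_{R_{t_0}}$ to $\Phi_{R_t}$. So $\Phi_{R_t}$, and with it $Q_{R_t}$, is holomorphic in $t$.
\end{proof}

\section{Mating is a homeomorphism on Shabat slices}

\begin{theorem}\label{slice_thm}
The map $\chi:\cP(\cT)\to\cM(\cT)$ is a homeomorphism, holomorphic on the interior of $\cP(\cT)$.
\end{theorem}
\begin{proof}
The map is a bijection by Proposition~\ref{mating_prop}. The set $\cP(\cT)$ is closed in $\cB_d$, hence compact. So it suffices to prove continuity, together with holomorphy on the interior. Write $R_\lambda$ for the map with parameter $\lambda$. Its nonzero free critical value is $1/(1+\lambda)$.
\smallskip

\noindent\textbf{Case 1: $\lambda\in\partial\cP(\cT)$.}
Let $\lambda_k\to\lambda$ in $\cP(\cT)$. Along a subsequence, $\chi(R_{\lambda_k})\to\chi(R_\lambda^\mu)$ by Proposition~\ref{limit_prop}. For $|t|\,\|\mu\|_\infty<1$, the map $R_\lambda^{t\mu}$ lies in $\cB_d$ and has the rooted dessin $\cT$. So it equals $R_{\lambda(t)}$ for some $\lambda(t)\in\cP(\cT)$. The relation
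$$\frac1{1+\lambda(t)}=g^{t\mu}\Big(\frac1{1+\lambda}\Big)$$
shows that $\lambda(t)$ is holomorphic. Since $\lambda(0)$ is a boundary point, the open mapping theorem makes $\lambda(t)$ constant. Thus $R_\lambda^\mu=R_\lambda$, and $\chi$ is continuous at $\lambda$.
\smallskip

\noindent\textbf{Case 2: $\lambda$ ranges over a disk in $\cP(\cT)$.}
By Lemma~\ref{riemann_lem}, $\varphi_\lambda:=\varphi_{R_\lambda}$ is continuous in $\lambda$. We show that it is holomorphic in $\lambda$. The Fatou coordinate of $B$ is the locally uniform limit
$$\alpha(z)=\lim_{n\to\infty}\frac{B^{\circ n}(z)-B^{\circ n}(0)}{B^{\circ(n+1)}(0)-B^{\circ n}(0)},$$
and the hyperbolic distance from $B^{\circ n}(z)$ to $B^{\circ n}(0)$ tends to zero. Koebe's theorem, applied to $1/\varphi_\lambda$, therefore gives
$$\alpha(\varphi_\lambda^{-1}(w))=\lim_{n\to\infty}\frac{1/R_\lambda^{\circ n}(w)-1/R_\lambda^{\circ n}(\infty)}{1/R_\lambda^{\circ(n+1)}(\infty)-1/R_\lambda^{\circ n}(\infty)},$$
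locally uniformly on the open set $\{(\lambda,w):w\in\cA(R_\lambda)\}$. So the left side is holomorphic in $(\lambda,w)$. By the implicit function theorem, $\varphi_\lambda(z)$ is holomorphic in $\lambda$ when $\alpha'(z)\neq0$, and hence for all $z$.

Thus $\varphi_\lambda\circ\varphi_{\lambda_0}^{-1}$ is a holomorphic motion of $\cA(R_{\lambda_0})$. It extends to the sphere by S{\l}odkowski's theorem \cite{Sl}, and Proposition~\ref{hol_prop} applies.
\end{proof}

\section{Discontinuity on the full connectedness locus}

Suppose that $R\in\cB_d$ has a double fixed point $z_0\neq0$. Since $z_0\in\cN_R$, the point $h_R(z_0)$ is a double fixed point of $S_R$. We set
$$\iota_{\rm rat}(R,z_0)=\iota(R,z_0),\qquad\iota_{\rm H}(R,z_0)=\iota(S_R,h_R(z_0)).$$

\subsection{Parabolic points of large index}
The first assertion of the next lemma is known \cite{Be,BE}. We repeat the argument because it also gives the second.

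\begin{lemma}\label{visible_lem}
Let $z_0$ be a double fixed point of a rational map $R$ with $\re\iota>1$. Then its immediate basin contains two distinct critical points $c_1,c_2$. They can be chosen so that $R(c_1)$ and $R(c_2)$ lie in a Jordan domain $D$, with analytic boundary and with closure in the basin, such that the sets $R^{\circ n}(\overline D)$, $n\ge0$, are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $\Psi$ be the inverse of an attracting Fatou coordinate, defined on a right half-plane. Continue $\Psi$ leftwards by inverse branches of $R$. It extends univalently to the plane minus finitely many leftward horizontal rays. The tip $\zeta_j$ of each ray corresponds to a critical point $c_j$, with $R(c_j)=\Psi(\zeta_j+1)$.

Suppose there is at most one ray. Then $\Psi$ is univalent on two half-planes $\{\pm(\im\zeta-y_0)>0\}$. On each of them $\Psi(\zeta-n)\to z_0$: this holds for $|\im\zeta|$ large, and hence everywhere by normality. So the half-planes project to disjoint neighborhoods of the two ends of the repelling cylinder. The transition to the repelling Fatou coordinate is $\zeta+\gamma_\pm+o(1)$ at these ends, where $\gamma_+-\gamma_-=2\pi i(1-\iota)$. Gr\"otzsch's inequality gives $\im(\gamma_+-\gamma_-)\geq0$, that is, $\re\iota\le1$. This is a contradiction.

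Take two rays at consecutive heights. The segment $[\zeta_1+1,\zeta_2+1]$ lies in the domain of $\Psi$ and is disjoint from its nontrivial integer translates. Let $D$ be the image of a thin ellipse around it.
\end{proof}

\begin{proposition}\label{index_prop}
Let $R\in\cB_d$ have exactly two distinct free critical points, and a double fixed point $z_0\neq0$ with $\re\iota_{\rm rat}>1$. If $\chi$ is continuous at $R$, then $\iota_{\rm H}(R,z_0)=\iota_{\rm rat}(R,z_0)$.
\end{proposition}
\begin{proof}
Let $R=R_f$. A point $x$ near $z_0$ is fixed by the map $f/(1+bf)$ with $b=1/x-1/f(x)$. Its multiplier is $\lambda(x)=x^2f'(x)/f(x)^2$, a nonconstant function with $\lambda(z_0)=1$. Choose $x_k\to z_0$ with
$$\re\frac1{1-\lambda(x_k)}=\frac12\re\iota_{\rm rat}>\frac12 .$$
The perturbed map has a second fixed point near $z_0$, and the sum of the two indices tends to $\iota_{\rm rat}$. So both points are attracting for large $k$. Conjugating by $z\mapsto bz$ gives maps $R_k\to R$ in normal form.

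By Lemma~\ref{visible_lem}, both free critical points of $R$ are attracted to $z_0$. So $R$ has a single petal at $0$, and therefore $\infty$ is still attracted to $0$ under $R_k$. The two attracting fixed points of $R_k$ must then attract its other two critical points. It follows that $R_k\in\cB_d$.

Apply Proposition~\ref{limit_prop}. Continuity and injectivity of $\chi$ give $R^\mu=R$. So $g^\mu$ commutes with $R$, is the identity on $\cA(R)$, and fixes $z_0\in\partial\cA(R)$. Hence $S_{R_k}\to S_R$ near $h_R(z_0)$. The map $h_{R_k}$ is conformal on the interior of $K(R_k)$. So the two fixed points of $S_{R_k}$ near $h_R(z_0)$ have the same multipliers as those of $R_k$ near $z_0$. Summing their indices and passing to the limit proves the claim.
\end{proof}

\begin{lemma}\label{seed_lem}
For every $d\geq3$ there is $R\in\cB_d$ with exactly two distinct free critical points, and a double fixed point $z_0\neq0$ with $\re\iota_{\rm rat}>1$. For odd $d$ we can take $R$ and $z_0$ real, with non-real free critical points.
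\end{lemma}
\begin{proof}
Let $p'(z)=(z-i)^m(z+i)^{m'}$ and $p(0)=0$, where $m=\lfloor(d-1)/2\rfloor$ and $m'=d-1-m$. With $w=(z+i)/(z-i)$, the zeros of $\{p,z\}$ are given by
$$m(m+2)w^2+2mm'w+m'(m'+2)=0 .$$
The two roots are simple and non-real, and they have modulus one if $m=m'$. So $\{p,z\}$ has a simple zero $s_*$, which is real for odd $d$.

For $s$ near $s_*$ put
$$f_s(z)=\frac{p(s+z)-p(s)}{p'(s)},\qquad G_s(z)=\frac1z-\frac1{f_s(z)} .$$
Then $G_s'(0)=\{p,s\}/6$, and $G_{s_*}''(0)\neq0$ because the zero $s_*$ is simple. Hence $G_s$ has a unique critical point $a=a(s)$ near $0$, and $a$ is a local coordinate at $s_*$. Define $R_s$ by $1/R_s=1/f_s+G_s(a)$. Then
$$R_s(z)=z+z^2(z-a)^2U_s(z),\qquad U_{s_*}(0)\neq0 .$$

The map $R_{s_*}$ has three petals at $0$ and three distinct critical points. So $\infty$ is attracted to one of the petals. Rescale $z$ so that $U_{s_*}(0)=1$ and this petal lies along the negative axis. For odd $d$ the rescaling is real. Now take $a>0$ small. The index of the double fixed point $a$ is $2a^{-3}(1+o(1))$, so its real part exceeds $1$.

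Consider the sector $\{0<|z|<\epsilon,\ |\arg(-z)|<\pi/12\}$. On it $R_s(z)/z=1-\xi$, where $\xi$ is small and
$$\arg\xi=\arg(-z)+2\arg(a-z)+\arg U_s(z).$$
Here $\arg(a-z)$ lies between $0$ and $\arg(-z)$, and the last term is small uniformly in $a$. So $|R_s(z)|<|z|$, and $R_s$ decreases $|\arg(-z)|$ near the sides of the sector. Thus the sector is invariant and is attracted to $0$, with $\epsilon$ independent of $a$. The orbit of $\infty$ enters it for $a=0$, and hence for small $a$.

By Lemma~\ref{visible_lem} the other two critical points are attracted to $a$. So $\infty$ is the only critical point in the immediate basin of $0$. A final rescaling puts $R_s$ in $\cB_d$.
\end{proof}

\subsection{Merging the critical points}

\begin{proposition}\label{disk_prop}
Let $R,z_0$ be as in Lemma~\ref{seed_lem}. There is a family $R_t\in\cB_d$, defined on a disk $|t|<\tau$ with $\tau>1$, and there are double fixed points $z(t)\neq0$ of $R_t$, such that:
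\begin{enumerate}
\item $R_1=R$, $z(1)=z_0$, and $R_t$ has exactly two distinct free critical points for $t\neq0$;
\item $R_0$ lies in the star slice, and for odd $d$ both $R_0$ and $z(0)$ are real;
\item $\iota_{\rm rat}(R_t,z(t))$ and $\iota_{\rm H}(R_t,z(t))$ are holomorphic in $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $D$ from Lemma~\ref{visible_lem}. The only critical value outside $D$ is totally ramified, so $D'=R^{-1}(D)$ is a Jordan domain. Orbits starting in $D$ never meet $D'$. Write
$$\kappa\circ R=p_1\circ\kappa'\quad\text{on } D',$$
where $p_1$ is a monic polynomial of degree $d$ with critical values in $\D$, and $\kappa:D\to\D$, $\kappa':D'\to p_1^{-1}(\D)$ are conformal. Put $p_t(z)=t^dp_1(z/t)$, so that $p_0(z)=z^d$. For some $\tau>1$, the critical values of $p_t$ lie in $\D$ whenever $|t|<\tau$. The equation $p_t\circ\theta_t=p_1$, with $\theta_1=\mathrm{id}$, defines a holomorphic motion of $p_1^{-1}(\partial\D)$. Extend it to the sphere by \cite{Sl}.

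Let $\tilde R_t$ equal $\kappa^{-1}\circ p_t\circ\theta_t\circ\kappa'$ on $D'$, and $R$ elsewhere. It is quasiregular, and its orbits meet $D'$ at most once. Pull the coefficient of $\theta_t\circ\kappa'$ back by the iterates of $R$, and extend it by zero. This gives an $\tilde R_t$-invariant Beltrami coefficient that is holomorphic in $t$. Let $g_t$ be the normalized solution, and set
$$R_t=g_t\circ\tilde R_t\circ g_t^{-1},\qquad z(t)=g_t(z_0).$$
We have $\tilde R_t=R$ near the Julia set of $R$ and on $\cA(R)$, and $g_t$ is conformal on $\cA(R)$. Hence $R_t\in\cB_d$, $z(t)$ is a double fixed point, and $g_t\circ\varphi_R=\varphi_{R_t}$. Claim (1) is clear, and $R_0$ has a single free critical point. Near its double fixed point, $S_{R_t}$ is a branch of $Q_{R_t}\circ J\circ Q_{R_t}^{-1}$. So (3) follows from Proposition~\ref{hol_prop}.

Let $d$ be odd. Then $D$, $\kappa$, $\kappa'$ and $p_1$ can be taken symmetric, and the boundary values of $\theta_0$ have a symmetric quasiconformal extension $\theta_0'$. It remains to see that using $\theta_0'$ gives the same map $R_0$. The map $\kappa'^{-1}\circ\theta_0^{-1}\circ\theta_0'\circ\kappa'$ is the identity on $\partial D'$. Lift it to the iterated preimages of $D'$, which are disjoint conformal copies of $D'$, and extend it by the identity. The result is a quasiconformal conjugacy between the two quasiregular maps that matches their invariant coefficients. So $R_0$ and $z(0)$ are unchanged, and they are real.
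\end{proof}

\begin{theorem}\label{disc_thm}
The set $\cM_d$ is compact. For $d\geq3$, the map $\chi$ is discontinuous at $R_t$ for all $t\neq1$ sufficiently close to $1$. Its inverse is also discontinuous.
\end{theorem}
\begin{proof}
Compactness follows from Proposition~\ref{limit_prop}. By Proposition~\ref{star_prop} below, the holomorphic function $\iota_{\rm H}(R_t,z(t))-\iota_{\rm rat}(R_t,z(t))$ does not vanish at $t=0$. So it has no zeros in a punctured neighborhood of $1$. For such $t$ close to $1$ we have $\re\iota_{\rm rat}>1$, and Proposition~\ref{index_prop} gives the discontinuity. If $\chi^{-1}$ were continuous, it would be a homeomorphism by compactness.
\end{proof}

\section{Explicit computations in the star slice}

\begin{proposition}\label{star_prop}
Let $d\geq3$, and let $R$ in the star slice have a double fixed point $z_0\neq0$. If $d$ is odd, assume that $R$ and $z_0$ are real. Then $\iota_{\rm H}(R,z_0)\neq\iota_{\rm rat}(R,z_0)$.
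\end{proposition}

The proof occupies this section. Put $r=3(1-\iota_{\rm rat})$ and $r_{\rm H}=3(1-\iota_{\rm H})$. We shall show that $r^2\neq r_{\rm H}^2$.

\subsection{The rational map}
Change coordinates affinely so that the free critical point is $0$ and the marked fixed point is $1$. Let $\zeta$ be the new position of $z_0$. Then
$$\frac1{R(z)-1}=\frac d{z^d-1}+\text{const},$$
and $R'(\zeta)=1$ reads
\begin{equation}\label{zeta_eq}
(\zeta^d-1)^2=d^2\zeta^{d-1}(\zeta-1)^2 .
\end{equation}
Put
$$w=\frac{(\zeta-1)^2}\zeta,\qquad X=\frac{\zeta+1}{\zeta-1},\qquad Y=d\,\frac{\zeta^d+1}{\zeta^d-1} .$$
Then $X^2=1+4/w$, and $Y^2=d^2+4/w$ by \eqref{zeta_eq}. Differentiation gives $\zeta R''(\zeta)=X-Y$ and $\zeta^2\{R,\zeta\}=(1-d^2)/2$. By \eqref{index_eq},
\begin{equation}\label{r_eq}
r=\frac{d^2-1}{(Y-X)^2}=\frac{Y+X}{Y-X} .
\end{equation}
We also use the Chebyshev expansion
$$\zeta^d+\zeta^{-d}-2=\sum_{k=1}^d\frac{2\,d^2(d^2-1)\cdots(d^2-(k-1)^2)}{(2k)!}\,w^k .$$
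It turns \eqref{zeta_eq} into
\begin{equation}\label{w_eq}
\sum_{k=2}^d\frac{(d^2-1)(d^2-4)\cdots(d^2-(k-1)^2)}{(2k)!}\,w^{k-2}=0 .
\end{equation}

\subsection{The correspondence}
Choose a M\"obius coordinate $y$ on the welded sphere that sends the simple critical point of $Q_R$ to $\infty$, its pole to $0$, and its remaining critical point to $-1$. Up to an affine change in the range, $Q_R$ becomes
$$q(y)=\frac{(y+1)^d(y-d)}{y^{d+1}},\qquad\text{with}\quad\frac{q'}q=\frac{d(d+1)}v,\quad v(y)=y(y+1)(y-d).$$
The involution $J$ becomes $y\mapsto\text{const}-y$. Let $y_2$ and $y_1=J(y_2)$ be the two copies of $h_R(z_0)$, with $y_2$ in the first copy of $V$. They are distinct non-critical points of $q$. Near its fixed point, $S_R$ is conjugate to the germ $F$ at $y_1$ defined by $q\circ J\circ F=q$. Since $F(y_1)=y_1$ and $F'(y_1)=1$,
\begin{equation}\label{y_eq}
q(y_1)=q(y_2),\qquad q'(y_1)=-q'(y_2),\qquad v(y_1)=-v(y_2)\neq0 .
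\end{equation}

Put $\eta=y-(d-1)/3$. Then $v=\eta^3+A\eta+C$, where
$$A=-\frac{d^2+d+1}3,\qquad C=-\frac{(d-1)(d+2)(2d+1)}{27} .$$
With $s=\eta_1+\eta_2$ and $\delta=\eta_1-\eta_2$, the last equation of \eqref{y_eq} is
\begin{equation}\label{cubic_eq}
\eta_1^3+\eta_2^3+As+2C=\tfrac14s(s^2+3\delta^2)+As+2C=0 .
\end{equation}
In particular $s\neq0$. We have
$$\frac{q''}{q'}=\frac{d(d+1)-v'}v,\qquad\{q,y\}=\frac{-\frac32\eta^4-3A\eta^2-6C\eta+\text{const}}{v^2} .$$
The chain rule and \eqref{cubic_eq} give
$$F''(y_1)=\frac{q''}{q'}(y_1)+\frac{q''}{q'}(y_2)=-\frac{3s\delta}{v(y_1)},\qquad\{F,y_1\}=\{q,y_1\}-\{q,y_2\}=\frac{3s\delta^3}{2v(y_1)^2} .$$
Therefore
\begin{equation}\label{rH_eq}
r_{\rm H}=-\frac\delta{3s},\qquad r_{\rm H}^2-1=-\frac{4(\eta_1+2\eta_2)(2\eta_1+\eta_2)}{9(\eta_1+\eta_2)^2} .
\end{equation}
Equations \eqref{y_eq} and the number $r_{\rm H}^2$ are symmetric in $y_1,y_2$, so we may relabel these points.

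\subsection{Even degree}
Identify $\C$ with $\C_2$ as a field. In this subsection $|\cdot|$ is the $2$-adic absolute value. We show that
$$|r^2-1|<|4|\le|r_{\rm H}^2-1| .$$

Suppose $|w|\le|4|$. The first term of \eqref{w_eq} has absolute value $|2|^{-3}$. Each later term contains the factor $d^2-4$, and $|(2k)!|\geq|2|^{2k-1}$, so its absolute value is at most $|2|^{-1}$. This is impossible. Hence $|4/w|<1$, so $|X|=1$ and $|Y|<1$. By \eqref{r_eq}, $|r^2-1|=|4XY|/|Y-X|^2<|4|$.

By \eqref{rH_eq}, the second inequality follows if $|\eta_1|=|\eta_2|$. Suppose instead that $|\eta_1|<|\eta_2|$. We have $|A|=1$ and $|C|=|d+2|<1$, so \eqref{cubic_eq} forces $|\eta_2|\le1$. Put $a_j=y_j+1=\eta_j+(d+2)/3$. Then $|a_1|<1$.
\smallskip

\noindent\textbf{Case 1: $|\eta_2|=1$.}
Reducing \eqref{cubic_eq} gives $\eta_2\equiv1$ in the residue field, so $|y_2|<1$. Since $q'=d(d+1)(y+1)^{d-1}y^{-d-2}$, we get $|q'(y_1)|<|d|<|q'(y_2)|$. This contradicts \eqref{y_eq}.
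\smallskip

\noindent\textbf{Case 2: $|\eta_2|<1$.}
Now \eqref{cubic_eq} gives $|\eta_2|=|2(d+2)|$. Hence $|a_1|=|a_2|=e$ and $|a_1-a_2|=|2|e$, where $e:=|d+2|\le|2|$. The equation $v(y_1)+v(y_2)=0$ reads
$$(a_1+a_2)(d+1+a_1^2-a_1a_2+a_2^2)=(d+2)(a_1^2+a_2^2),$$
so $|a_1+a_2|\le|2|e^3$.

As $d$ is even, $v^d/q$ takes the same value at $y_1$ and $y_2$. In terms of $a=y+1$, it is a constant multiple of $(1-a)^{2d+1}(1-\frac a{d+1})^{d-1}$. Taking $2$-adic logarithms,
$$\sum_{k\geq1}\frac{c_k}k(a_1^k-a_2^k)=0,\qquad c_k=2d+1+\frac{d-1}{(d+1)^k} .$$
Here $c_1=2d(d+2)/(d+1)$, and $c_k\equiv d(3-k(d-1))$ modulo $d^2$. So $|c_k|\le|d|$ for all $k$, and $|c_k|\le|2d|$ for odd $k$.

Divide the series by $a_1-a_2$. The first term has absolute value $|2d|e$. The other odd terms have absolute value at most $|2d|e^2$. The even terms have absolute value at most
$$|d|\,|a_1+a_2|\,e^{k-2}/|k|\le|d|e^3<|2d|e .$$
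The first term dominates strictly, which is a contradiction.

\subsection{Odd degree}
We return to the usual absolute value. The numbers $\zeta,y_1,y_2$ are real. Equation \eqref{w_eq} has no positive root, so $\zeta<0$. Replacing $\zeta$ by $1/\zeta$ does not change $r$. So we may write $\zeta=-z$ with $0<z<1$. Put $\xi=(1-z)/(1+z)$. By \eqref{zeta_eq} and \eqref{r_eq},
\begin{equation}\label{real_eq}
z^{d-1}(1+z)^2>\frac1{d^2},\qquad m:=\frac{r-1}{r+1}=\frac\xi{\sqrt{d^2-1+\xi^2}} .
\end{equation}
In particular $1<r<\frac{d+1}{d-1}$. Suppose that $|r_{\rm H}|=r$. The relation $q'(y_1)=-q'(y_2)$ shows that $y_1$ and $y_2$ have opposite signs. Label them so that $y_1>0>y_2$.
\smallskip

\noindent\textbf{Step I: Locating $y_1$ and $y_2$.}
With $y_*=(y_1+y_2)/2$, equation \eqref{cubic_eq} says that $3s\delta^2=-8v(y_*)$. If $s<0$, then $v(y_*)>0$ and $y_*<(d-1)/3$, so $y_*\in(-1,0)$. On this interval $v<(d+1)/4$, and $|s|>2(d-1)/3$. Hence
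$$r_{\rm H}^2=\frac{8v(y_*)}{27|s|^3}<\frac{d+1}{4(d-1)^3}<1,$$
which is impossible. So $s>0$, and
\begin{equation}\label{ry_eq}
r=\frac{y_1-y_2}{3(y_1+y_2)-2(d-1)} .
\end{equation}

If $y_1>d$, then $v(y_2)=-v(y_1)$ forces $-1-y_2>y_1-d>0$. Then \eqref{ry_eq} gives $r>\frac{d+1}{d-1}$, which is again impossible. So $\frac23(d-1)<y_1<d$ and $-1<y_2<0$, and therefore $-v(y_1)=v(y_2)<(d+1)/4$. The function $-v$ is log-concave on $(0,d)$, and exceeds $(d+1)/4$ at both $\frac23(d-1)$ and $d-\frac1{10}$. It follows that $y_1>d-\frac1{10}$.

Write $y_1=d-\epsilon$ and $y_2=-(1+\theta)/2$. Then \eqref{ry_eq} and $q'(y_1)=-q'(y_2)$ become
\begin{equation}\label{theta_eq}
m=\frac{\theta+\epsilon}{d+\frac{1-\theta}2-2\epsilon},\qquad\frac{(y_1+1)^{d-1}}{y_1^{d+2}}=\Xi(\theta):=\Big(\frac{1-\theta}{1+\theta}\Big)^{d-1}\Big(\frac2{1+\theta}\Big)^3 .
\end{equation}
The function $\Xi$ is decreasing, and the first equation gives $\theta<m(2d+1)/(2+m)$.
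\smallskip

\noindent\textbf{Step II: $d=3$.}
Here $w=-6$ and $m=1/5$. So $\theta<7/11$, and $\Xi(\theta)>0.09$. But the left side of the second equation in \eqref{theta_eq} is less than $3.9^2/2.9^5<0.075$. This is a contradiction.
\smallskip

\noindent\textbf{Step III: $d\geq5$.}
The first inequality of \eqref{real_eq} fails at $z=0.37$, so $z>0.37$ and $\xi<0.46$. Also
$$\theta<\Big(d+\frac12\Big)m<\frac{d+\frac12}{\sqrt{d^2-1}}\,\xi<k\xi,\qquad k:=1+\frac1{2(d-1)}\le\frac98 .$$
Since $z=(1-\xi)/(1+\xi)$, the mean value theorem gives
$$(d-1)\log\Big(z\,\frac{1+k\xi}{1-k\xi}\Big)\le\frac\xi{1-k^2\xi^2}<0.63 .$$
Moreover
$$\Big(\frac2{1+k\xi}\Big)^3(1+z)^{-2}=\frac{2(1+\xi)^2}{(1+k\xi)^3}>1.2,$$
because this expression decreases in both $\xi$ and $k$. Together with \eqref{real_eq}, these estimates give
$$\Xi(\theta)>\Xi(k\xi)>1.2\exp(-0.63)\,z^{d-1}(1+z)^2>\frac{0.63}{d^2} .$$
On the other hand, $y_1>d-\frac1{10}$ gives $y_1^3>4.7d^2$. Hence
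$$\frac{(y_1+1)^{d-1}}{y_1^{d+2}}=\frac{(1+1/y_1)^{d-1}}{y_1^3}<\frac{2.72}{4.7d^2}<\frac{0.58}{d^2} .$$
This contradicts \eqref{theta_eq}, and completes the proof of Proposition~\ref{star_prop}.\qed

\end{document}
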